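# Global late-time attractors of the universe with kinetic-dependent disformal coupling between the dark sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time state of every expanding, spatially flat FLRW universe in which exponential quintessence is conformally and disformally coupled to dark matter, in the presence of baryons and radiation. The disformal coefficient may depend on the kinetic term through a general concave profile, which includes the power laws of Karwan and Sapa. For all slopes of the couplings and the potential, the density parameter and equation of state of dark energy converge to explicit values that are independent of the initial conditions. The profile affects these values only through the speed limit that it imposes on the field. This gives a necessary and sufficient condition for late-time acceleration. It also rules out the two coexisting attractors reported for this model, which were obtained from equations containing a sign error. Finally, we construct kinetic-dependent couplings for which every solution runs from radiation domination to a prescribed accelerated scaling state, while the dark matter metric stays uniformly nondegenerate.

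## 1 Introduction

The expansion of the universe is accelerating [1], and the dark energy responsible for this has a density comparable to that of dark matter. Scaling solutions, on which the ratio of the two densities is constant, offer a way to understand the coincidence. For uncoupled quintessence such solutions do not accelerate [2]. A conformal coupling to dark matter can make them accelerate [3, 4], but it is then difficult to have a preceding matter era [5].

A wider class of interactions arises if dark matter moves in the disformal metric [6]

$$\bar g_{\mu\nu}=C(\phi)g_{\mu\nu}+D(\phi,X)\phi_{,\mu}\phi_{,\nu},\qquad X=-\tfrac12\phi_{,\mu}\phi^{,\mu}.\tag{1}$$

Most work concerns $D=D(\phi)$. Numerical solutions were seen to avoid the degeneration of $\bar g_{\mu\nu}$ [7]. Sakstein [8] analysed the fixed points by linearization and centre manifold methods. He found a potential dominated attractor and, for tuned slopes, a new scaling attractor. On both, $\bar g_{\mu\nu}$ degenerates in the infinite future, which is associated with phantom behaviour in the barred frame [9]. The fixed point analysis has been extended to more general fluids and couplings [10, 11], and the models continue to be compared with data [12].

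Karwan and Sapa [13] considered $D\propto e^{\lambda_2\phi}X^{\lambda_3}$. For tuned slopes they reported two classes of disformal scaling points and studied their linear stability numerically. They concluded that two attractors can coexist. The field equations for general kinetic-dependent couplings were later given by Chibana et al. [14].

These stability analyses are local, so they do not decide where a general solution ends. Global results are known for uncoupled exponential quintessence, through monotone and Dulac functions [15]. To our knowledge there is no corresponding result for the disformal model, even for $D=D(\phi)$.

In this work we solve the global problem. We allow arbitrary slopes and initial conditions, keep baryons and radiation, and replace $X^{\lambda_3}$ by a free function. For $D=D(\phi)$ the final states are those of [2–4, 8]. What is new is that exactly one of them attracts all solutions, that this holds for a whole class of kinetic dependences, and that some members of this class remove the metric singularity.

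Section 2 derives the density of the coupled dark matter, and section 3 sets up the evolution equations. In section 4 we state and prove the classification and draw its consequences. Section 5 contains the conclusions.

## 2 Disformal coupling and the dark matter density

With $8\pi G=1$, the action is

$$S=\int d^4x\left\{\sqrt{-g}\left[\tfrac12R+X-V(\phi)+\mathcal L_{b}+\mathcal L_r\right]+\sqrt{-\bar g}\,\mathcal L_c(\bar g_{\mu\nu},\psi)\right\},\tag{2}$$

where $b$, $r$ and $c$ label baryons, radiation and pressureless dark matter. Since $\partial X/\partial g_{\alpha\beta}=+\frac12\phi^{,\alpha}\phi^{,\beta}$, the energy momentum tensors of dark matter in the two frames are related by

$$T_c^{\alpha\beta}=\frac{\sqrt{-\bar g}}{\sqrt{-g}}\left(C\delta^\alpha_\mu\delta^\beta_\nu+\tfrac12D_{,X}\phi^{,\alpha}\phi^{,\beta}\phi_{,\mu}\phi_{,\nu}\right)\bar T_c^{\mu\nu}.\tag{3}$$

Take $ds^2=-dt^2+a^2d\mathbf x^2$, so that $X=\dot\phi^2/2$. The ratio of volume elements is $C^{3/2}\sqrt{C-2DX}$, and $\bar T_c^{00}=\bar\rho_c/(C-2DX)$. Conservation in the barred frame gives $\bar\rho_c\propto(a\sqrt C)^{-3}$. Hence

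$$\rho_c\propto\frac{1}{a^3}\,\frac{C+2X^2D_{,X}}{\sqrt{C-2DX}}.\tag{4}$$

This agrees with eqs. (31) and (33) of [14]. The numerator is the eigenvalue of the Jacobian of the map (1) found in [16].

## 3 Dynamical equations

### 3.1 Evolution equations for the FLRW universe

We consider the models

$$V=V_0e^{-\lambda\phi},\qquad C=C_0e^{2\beta\phi},\qquad 1-\frac{2DX}{C}=f(u)^2,\qquad u=\frac{\dot\phi}{\sigma},\qquad\sigma=\sigma_0e^{-\gamma\phi}.\tag{5}$$

Here $V_0,C_0,\sigma_0>0$, while $\beta$ and $\gamma$ are any real numbers. Reflecting $\phi$ if necessary, we take $\lambda\ge0$. We assume the following about the profile:

> $f$ is even, continuous, nonnegative and concave on $[-1,1]$, with $f(0)=1$. It is continuously differentiable on $(-1,1)$, and $f_{,u}\to-\infty$ as $u\to1$.

The function $\sigma(\phi)$ is a speed limit for the field, similar to that of DBI models [17].

The model of [13] has $C=C_0e^{\lambda_1\phi}$, $D=M^{-4-4\lambda_3}e^{\lambda_2\phi}X^{\lambda_3}$ and $V=M_v^4e^{\lambda_4\phi}$. With $k=1+\lambda_3$, it corresponds to

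$$f=\sqrt{1-|u|^{2k}},\quad\lambda=-\lambda_4,\quad\beta=\frac{\lambda_1}2,\quad\gamma=\frac{\lambda_2-\lambda_1}{2k},\quad\sigma_0^2=2M^4\left(\frac{C_0}{2}\right)^{1/k}.\tag{6}$$

Our assumptions hold for all $\lambda_3>-1/2$. The case $\lambda_3=0$ is the coupling of [8].

For the models (5), eq. (4) becomes

$$\rho_c=m\,(f-uf_{,u}),\qquad m\propto a^{-3}e^{\beta\phi}.\tag{7}$$

Concavity gives $0\le mf\le m\le\rho_c$. The Einstein equations are

$$3H^2=\tfrac12\dot\phi^2+V+\rho_c+\rho_b+\rho_r,\qquad-2\dot H=\dot\phi^2+\rho_c+\rho_b+\tfrac43\rho_r,\tag{8}$$

with $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$.

The action of a comoving dark matter particle is proportional to its barred proper time, $\int\sqrt C f\,dt$. The Lagrangian of the homogeneous field is therefore $a^3(\dot\phi^2/2-V-mf)$. Its momentum is $a^3\Pi$, where

$$\Pi=\dot\phi-\frac m\sigma f_{,u},\qquad\text{so that}\qquad\rho_c=mf+\dot\phi\,(\Pi-\dot\phi).\tag{9}$$

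The field equation is

$$\dot\Pi+3H\Pi=\lambda V-\beta mf+\gamma(\rho_c-mf).\tag{10}$$

For a smooth profile the kinetic coefficient is $\partial\Pi/\partial\dot\phi=1-mf_{,uu}/\sigma^2$. Concavity is thus exactly the condition that this coefficient be positive at every dark matter density.

### 3.2 Autonomous equations

A prime denotes $d/dN$, with $N=\ln a$. We use $\Omega_i=\rho_i/3H^2$, the dark energy density $\rho_d=\dot\phi^2/2+V$ and its equation of state $w_d$, together with

$$v=\phi',\qquad\Omega_V=\frac V{3H^2},\qquad\epsilon=-\frac{H'}{H}=\tfrac32(1+w_{\rm eff}).$$

Eq. (8) gives $|v|\le\sqrt6$, $0\le\epsilon\le3$ and

$$2\epsilon=3+\tfrac12v^2-3\Omega_V+\Omega_r,\qquad(\ln\Omega_V)'=2\epsilon-\lambda v.\tag{11}$$

Equations written in terms of $\dot\phi$ degenerate at the speed limit. We avoid this by using the momentum and normalizing with the potential:

$$h=\frac H{\sqrt V},\quad\xi=\frac{\dot\phi}{\sqrt V},\quad p=\frac\Pi{\sqrt V},\quad z=\frac{m+\rho_b}V,\quad r=\frac{\rho_r}V,\quad\theta=\frac m{m+\rho_b},\quad\ell=\frac\sigma{\sqrt V}.$$

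Then $v=\xi/h$ and $u=\xi/\ell$. Put $F(\xi)=\theta f(\xi/\ell)+1-\theta$. Eq. (9) reads $p=\xi-zF_{,\xi}$, and the Friedmann equation becomes

$$3h^2=1+r+\mathcal E,\qquad\mathcal E=\max_{|\xi|\le\ell}\left[p\xi-\tfrac12\xi^2+zF(\xi)\right].\tag{12}$$

The bracket is strictly concave, and the physical $\xi$ is its unique maximizer. This definition extends to all $z\ge0$, $0\le\theta\le1$ and $0<\ell\le\infty$, with $F=1$ at $\ell=\infty$. We need three properties.

(a) Since $F$ is even and concave, $\xi$ lies between $0$ and $p$. If $z\theta>0$, the divergence of $f_{,u}$ forces $|\xi|<\ell$. If $z\theta=0$, then $\xi$ is the point of $[-\ell,\ell]$ nearest to $p$. If $\ell=\infty$, then $\xi=p$.

(b) Being a unique maximizer, $\xi$ is continuous in $(p,z,\theta,\ell)$ on the extended domain. Moreover $\mathcal E_{,p}=\xi$ and $\mathcal E_{,z}=F(\xi)$.

(c) At fixed $\theta$ and $\ell$, both $\xi$ and $F(\xi)$ are locally Lipschitz in $(p,z)$ for $z>0$. Indeed, $(p-\xi)/z$ is a subgradient of the convex function $-F$ on $[-\ell,\ell]$. Monotonicity of subgradients gives
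$$|\xi_1-\xi_2|\le|p_1-p_2|+|p_2|\,|1-z_1/z_2|.$$
By (a), either $F$ is constant or $\xi$ lies where $F$ is continuously differentiable.

Using eq. (12) in eq. (10), we obtain

$$hp'=3h(\lambda h-p)-z(\lambda F+\beta\theta f)-\lambda r+\left(\gamma-\tfrac\lambda2\right)\xi(p-\xi),\tag{13}$$

$$z'=z\left[(\lambda+\beta\theta)v-3\right].\tag{14}$$

The system is closed by $r'=(\lambda v-4)r$, $\theta'=\beta v\theta(1-\theta)$ and $\ell'=(\lambda/2-\gamma)v\ell$.

## 4 Dynamical analysis

By a solution we mean one with $H>0$, $\rho_c>0$, $\rho_b>0$, $\rho_r\ge0$ and $|u|<1$ at some initial time. For $\lambda>0$, define

$$\nu=\lambda+\max(\beta,0),\qquad v_0=\min\left(\lambda,\frac3\nu\right),\qquad W(v)=\frac3{v^2}-\frac\lambda v+\frac12,\qquad U_{\rm cr}=W(v_0).\tag{15}$$

On $(0,3/\lambda]$, which contains $v_0$, the function $W$ decreases strictly from $\infty$ to $1/2$. In particular $U_{\rm cr}\ge1/2$. The disformal coupling enters through the single number

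$$U=\lim_{\phi\to\infty}\frac V{\sigma^2}=\begin{cases}0,&2\gamma<\lambda,\\V_0/\sigma_0^2,&2\gamma=\lambda,\\\infty,&2\gamma>\lambda.\end{cases}\tag{16}$$

The middle case is the tuning $\lambda_2=\lambda_1-(1+\lambda_3)\lambda_4$ of [13].

**Main result.** *Every solution exists for all future time, with $|u|<1$. If $\lambda=0$, it approaches de Sitter expansion. If $\lambda>0$, then $v\to v_*$ and $u\to u_*$ as given in table 1, and*

$$w_{\rm eff}\to-1+\frac{\lambda v_*}3,\qquad\Omega_d\to1-\frac{v_*(\lambda-v_*)}3,\qquad w_d\to\frac{\lambda v_*-3}{3-\lambda v_*+v_*^2}.\tag{17}$$

| Final state | Condition | $v_*$ | $u_*$ |
|---|---|---|---|
| Field dominated | $U\le U_{\rm cr}$, $\lambda\nu\le3$ | $\lambda$ | $\sqrt{U/U_{\rm cr}}$ |
| Conformal scaling | $U\le U_{\rm cr}$, $\lambda\nu>3$ | $3/\nu$ | $\sqrt{U/U_{\rm cr}}$ |
| Disformal scaling | $U_{\rm cr}<U<\infty$ | $\dfrac6{\lambda+\sqrt{\lambda^2-6+12U}}$ | $1$ |
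| Potential dominated | $U=\infty$ | $0$ | $1$ |

**Table 1.** The final state for $\lambda>0$. For finite $U$, $v_*$ is the largest $v\in(0,v_0]$ with $W(v)\ge U$. For $\beta\le0$, the second row has the dust-like expansion $w_{\rm eff}=0$.

We always have $\Omega_r\le\rho_r/\rho_b\propto1/a$. Since $(\ln\Omega_b)'=3w_{\rm eff}$, the baryons also become negligible whenever $\lambda v_*<3$.

The final state accelerates when $\lambda v_*<2$. Since $W(2/\lambda)=(\lambda^2+2)/4$, this happens if and only if

$$\lambda^2<2\qquad\text{or}\qquad\beta>\frac\lambda2\qquad\text{or}\qquad U>\frac{\lambda^2+2}4.\tag{18}$$

We prove the main result in sections 4.1–4.3.

### 4.1 Existence of the solutions and runaway of the field

Eq. (9) can be written as $\Pi/\sigma=u-(m/\sigma^2)f_{,u}$. This is the maximization problem (12) with $\theta=\ell=1$. By (a) and (c), every finite $(N,\phi,\Pi)$ determines a unique $u\in(-1,1)$, in a locally Lipschitz way. The equations for $(\phi,\Pi)$ thus have unique local solutions.

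The derivatives $\phi'$ and $(\ln H)'$ are bounded. By eq. (10), $|\Pi'+3\Pi|$ is at most a constant times $H$. No variable can therefore diverge at finite $N$, and the solution exists for all real $N$ with $|u|<1$. Since $H$ decreases, $t\to\infty$ as $N\to\infty$.

We next show that $\phi\to\infty$ if $\lambda>0$. Since $V\le3H^2$, it is enough to show that $H\to0$.

Suppose instead that $H\to H_\infty>0$. By eq. (8), $\dot\phi^2$, $\rho_c$, $\rho_b$ and $\rho_r$ are integrable in $t$. Eq. (10) then says that $\dot\Pi+3H\Pi-3\lambda H^2$ is integrable, so $\Pi\to\lambda H_\infty>0$. Eq. (9) gives $0\le\dot\phi\,\Pi\le\dot\phi^2+\rho_c$. Hence $\dot\phi$ is integrable, and $\phi$ has a finite limit.

It follows that $m\to0$ and $\sigma\to\sigma_\infty>0$. Properties (a) and (b) now give $\dot\phi\to\min(\lambda H_\infty,\sigma_\infty)>0$, which is a contradiction.

### 4.2 Potential dominated solutions

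If $\lambda=0$, eq. (8) gives $-2\dot H\ge3H^2-V_0\ge0$. Thus $3H^2\to V_0$, and the expansion becomes de Sitter.

Now let $2\gamma>\lambda>0$. Then $\ell\to0$, and $|v|\le\ell\sqrt{3\Omega_V}\to0$. Eq. (11) becomes $(\ln\Omega_V)'=3(1-\Omega_V)+o(1)$. Hence $\Omega_V\to1$, $\Omega_c\to0$ and $\epsilon\to0$, which is eq. (17) with $v_*=0$.

To find $u_*$, put $q=\Pi/H$. Eq. (10) gives

$$q'=-(3-\epsilon)q+3\lambda\Omega_V+O(\Omega_c),$$

so $q\to\lambda$. By eq. (9), $-(m/\sigma H)f_{,u}=q-v\to\lambda$. On the other hand,

$$\left(\ln\frac m{\sigma H}\right)'=-3+(\beta+\gamma)v+\epsilon\to-3.$$

Therefore $f_{,u}\to-\infty$, that is, $u\to1$.

This also fixes the rates. We have $d(e^{\gamma\phi})/dt\to\gamma\sigma_0$ and $3H^2\simeq V$, where $\simeq$ means that the ratio tends to one. Thus

$$H\simeq\sqrt{\frac{V_0}3}\,(\gamma\sigma_0t)^{-\lambda/2\gamma},\qquad\ln a\simeq\frac{2\gamma Ht}{2\gamma-\lambda},\qquad v\simeq\frac2{(2\gamma-\lambda)\ln a}.\tag{19}$$

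By eq. (9), $3\Omega_c=mf/H^2+v(q-v)$. The first term decays exponentially in $N$, so

$$\Omega_c\simeq\frac{2\lambda}{3(2\gamma-\lambda)\ln a}.\tag{20}$$

The expansion law is that of intermediate inflation [18], and the dark matter fraction decays only logarithmically. For $D=D(\phi)$, this regime was found near the fixed point in [8]. Eqs. (19) and (20) hold for every solution and every profile, however steep the potential is.

### 4.3 Scaling and field dominated solutions

We now take $\lambda>0$ and $2\gamma\le\lambda$. Then $\ell$ is either constant or tends to infinity. The fraction $\theta$ tends to $1$ for $\beta>0$ and to $0$ for $\beta<0$, and it is a constant in $(0,1)$ for $\beta=0$. In every case $\lambda+\beta\theta\to\nu$.

#### 4.3.1 Reduction to a planar system

We use limiting equations, in the spirit of Markus [19]. A bound on $h$ gives bounds on $z$ and $p$, as we see by inserting $\xi=0$ and $\xi=\pm\min(1,\ell)$ in eq. (12). It also gives $r\le z\rho_r/\rho_b\to0$.

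Suppose that $N_n\to\infty$ and that $h(N+N_n)$ is bounded on each finite interval of $N$, uniformly in $n$. By eqs. (13) and (14) and the Arzelà–Ascoli theorem, a subsequence of $(p,z)(N+N_n)$ converges uniformly on finite intervals. We call its limit a *limit solution*.

The last term of eq. (13) vanishes in the limit, because either $2\gamma=\lambda$, or $\ell\to\infty$ and $p-\xi\to0$. By (b), a limit solution therefore satisfies, for all real $N$,

$$p'=3(\lambda h-p)-\frac{\nu zF}h,\qquad z'=z(\nu v-3),\qquad3h^2=1+\mathcal E(p,z).\tag{21}$$

Here $\theta$ has its limiting value and $\ell=U^{-1/2}$. Since $v$ is bounded, either $z\equiv0$ or $z>0$ for all $N$.

From (b) we have $6hh'=\xi p'+Fz'$, and so

$$2hh'=\xi(\lambda h-p)-zF=\lambda h\xi-\tfrac12\xi^2+1-3h^2.\tag{22}$$

For $j=\lambda-p/h$, this gives

$$j'=-(3-\epsilon)j+\left(\nu-\frac\lambda2\right)\frac{zF}{h^2},\qquad3-\epsilon=\frac12\left(3-\frac{v^2}2+\frac1{h^2}\right)\ge\frac1{h^2}.\tag{23}$$

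The inequality follows from $\mathcal E\ge\xi^2/2$.

We now show that $h$ is bounded to the future on every solution of the full system. Equivalently, $\Omega_V=1/(3h^2)$ stays away from zero. Eq. (11) gives the two bounds

$$(\ln\Omega_V)'\ge3-3\Omega_V-\lambda\ell\sqrt{3\Omega_V},\qquad(\ln\Omega_V)'\ge3-\tfrac12\lambda^2-3\Omega_V.$$

The first settles the case of constant $\ell$, and the second settles $\lambda^2<6$.

It remains to treat $\ell\to\infty$ with $\lambda^2\ge6$. Put

$$\Phi=\Omega_Vz^\alpha,\qquad\alpha=\frac\lambda\nu-\frac3{\nu^2}\in(0,1).$$

Since $z\Omega_V\le1$, we have $\Phi\le\Omega_V^{1-\alpha}$, so it suffices to bound $\Phi$ from below. Using $1-\alpha\ge3/\nu^2$ and minimizing over $v$, we find for large $N$

$$(\ln\Phi)'\ge3(1-\alpha)+\frac{v^2}2-\frac{3v}\nu-3\Omega_V+o(1)\ge\frac4{\nu^2}-3\Omega_V.\tag{24}$$

Suppose that $\liminf\Phi=0$. Choose $N_n\to\infty$ such that $\Phi(N_n)\to0$ and $\Phi(N_n)$ is the smallest value taken since the initial time. Then $\Phi'(N_n)\le0$, so $\Omega_V(N_n)\ge4/(3\nu^2)$, and hence $z(N_n)\to0$.

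The logarithmic derivatives of $\Omega_V$ and $z$ are bounded. We therefore obtain a limit solution with $z\equiv0$ and $\ell=\infty$. On it $\Omega_V=1-v^2/6$, and eq. (23) becomes

$$v'=\left(3-\tfrac12v^2\right)(\lambda-v),\qquad|v|<\sqrt6\le\lambda.$$

Thus $v\to-\sqrt6$ and $\Omega_V\to0$ as $N\to-\infty$. For large $T$, the integral of $4/\nu^2-3\Omega_V$ over $[-T,0]$ is then positive. Eq. (24) gives $\Phi(N_n-T)<\Phi(N_n)$ for large $n$, contrary to the choice of $N_n$.

So $h$ is bounded. Every sequence $N_n\to\infty$ has a subsequence that yields a limit solution, and every limit solution is bounded on the whole real line.

At a fixed point of eq. (21) with $v>0$, eq. (22) gives

$$\xi^{-2}=W(v),\qquad\Omega_V=1-\frac{\lambda v}3+\frac{v^2}6,\qquad u^2=\frac U{W(v)}.\tag{25}$$

For $v=v_*$ these are the values in eq. (17) and table 1. It is therefore enough to prove that every limit solution is a fixed point with $v=v_*$.

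Consider first the line $z=0$, where $p'=3(\lambda h-p)$. A fixed point must have $p>0$. For $p>0$,

$$\frac d{dp}\left(\frac{3h^2}{p^2}\right)=-\frac{2+\xi(p-\xi)}{p^3}<0,$$

so there is at most one fixed point. We call it $B$. A nonconstant solution of a scalar autonomous equation that is bounded on the real line joins two different fixed points. Hence every limit solution with $z\equiv0$ equals $B$. By (a) and eq. (25), there are two possibilities:

$$v_B=\lambda\ \text{ and }\ W(\lambda)\ge U,\qquad\text{or}\qquad0<v_B<\lambda\ \text{ and }\ W(v_B)=U.\tag{26}$$

#### 4.3.2 Conformal scaling solutions

Let $\lambda\nu>3$ and $U<U_{\rm cr}$, so that $v_*=3/\nu$. If $B$ exists, eq. (26) and the monotonicity of $W$ give $v_B>3/\nu$.

This keeps $z$ away from zero in the full system. Otherwise we could choose $N_n\to\infty$ with $z(N_n)\to0$ and $z'(N_n)\le0$. The resulting limit solution would be $B$. Along a subsequence we would then have $(\ln z)'(N_n)\to\nu v_B-3>0$, a contradiction. All limit solutions thus lie in a compact subset of the half plane $z>0$.

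This half plane contains at most one fixed point. Indeed, $z'=0$ gives $v=3/\nu$, and eq. (25) gives $\xi=U_{\rm cr}^{-1/2}<\ell$ and $h=\xi/v$. The relations $3h^2=1+\xi^2/2+z(F-\xi F_{,\xi})$ and $p=\xi-zF_{,\xi}$ then determine $z$ and $p$.

With $y=\ln z$, property (b) turns eq. (21) into

$$p'=3(\lambda h-p)-6\nu h_{,y},\qquad y'=6\nu h_{,p}-3.$$

By (c) this vector field is locally Lipschitz, so the mixed derivatives of $h$ agree almost everywhere. For the Dulac function $\omega=e^{-\lambda y/2\nu}$ we obtain

$$\partial_p(\omega p')+\partial_y(\omega y')=-3\omega\left(1-\frac\lambda{2\nu}\right)<0,\tag{27}$$

whatever the profile is. By Liouville's formula, the flow strictly decreases the area weighted with $\omega$. A periodic orbit or a homoclinic loop would enclose a bounded invariant region, so neither exists.

We now use the Poincaré–Bendixson theorem [20]. For a planar flow with at most one fixed point, the past or future limit set of a bounded orbit is the fixed point, or a periodic orbit, or contains a homoclinic loop. Only the first possibility remains here. A limit solution thus tends to the fixed point in both time directions. Since it cannot itself form a homoclinic loop, it is the fixed point, and $v=v_*$.

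#### 4.3.3 Field dominated and disformal scaling solutions

Let $\lambda\nu\le3$. On any solution of eq. (21) that is bounded on the real line, we can integrate eq. (23) from $N=-\infty$. If $z>0$, then $F>0$ by (a), and we obtain $j>0$. Since $\xi$ lies between $0$ and $p$, it follows that $v<\lambda\le3/\nu$. Hence $z$ strictly decreases, and it has a positive limit as $N\to-\infty$.

Translates of this solution into the past then have a subsequence converging to a bounded solution with constant $z>0$. This contradicts the strict decrease just proved. Therefore every limit solution has $z\equiv0$ and equals $B$. Since $v_0=\lambda$, eq. (26) gives $v_B=v_*$.

The last case is $\lambda\nu>3$ with $U_{\rm cr}\le U<\infty$. Here $W(v_*)=U$, $v_*\le3/\nu<\lambda$ and $\ell^2=1/U\le2$. Put $h_*=\ell/v_*$. The point $(p,z)=(\lambda h_*,0)$ has $\xi=\ell$ and $h=h_*$. It is therefore $B$, and $v_B=v_*$.

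Every limit solution has $h\le h_*$. To see this, note that $h>h_*$ implies $\xi\le\ell<\lambda h$. Eq. (22) then gives

$$(h^2)'\le\lambda h\ell-\tfrac12\ell^2+1-3h^2=\ell^2\left[U-W(\ell/h)\right]<0.$$

The right-hand side decreases with $h$, so $h$ would be unbounded in the past.

For a limit solution with $z>0$, define $Z=z^{\lambda/\nu}/h^2$. From eqs. (21) and (22) and the identity $(1-\ell^2/2)/h_*^2=3-\lambda v_*$, we get

$$-(\ln Z)'=\lambda\left(\frac3\nu-v_*\right)+\left(1-\frac{\ell^2}2\right)\left(\frac1{h^2}-\frac1{h_*^2}\right)+\frac{\ell^2-\xi^2}{2h^2}.\tag{28}$$

All three terms are nonnegative. Since $Z$ is bounded, it has a positive limit in the past. Translating into the past, we obtain a solution with $z>0$ on which all three terms vanish. This requires $v_*=3/\nu$ and $|\xi|=\ell$.

By (a), the latter is possible only for $\theta=0$. Then $\beta<0$, $\nu=\lambda$ and $U=W(3/\lambda)=1/2$. Apart from this borderline case, every limit solution has $z\equiv0$ and equals $B$.

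In the borderline case $\ell^2=2$, and the full system satisfies

$$(\ln\Omega_b)'=\frac{\xi^2-2}{2h^2}+\Omega_r\le\Omega_r.$$

Since $\Omega_r$ is integrable in $N$, $\Omega_b$ converges. On a limit solution, $Z=z/h^2=3\lim\Omega_b$ is therefore constant. If it is zero, the limit solution is $B$. If it is positive, eq. (28) gives $\xi^2=2$, and eq. (22) becomes $2h'=\lambda\xi-3h$. The only bounded solution is $h=\lambda\xi/3$. Then $z$ and $p$ are constant as well, and $v=3/\lambda=v_*$.

This completes the proof of the main result.

### 4.4 Comparison with the fixed points of Karwan and Sapa

For the model (6) with $\lambda_3>-1/2$, the main result shows that different initial conditions cannot lead to different limits of $(w_d,\Omega_d)$. This disagrees with [13], whose preprint version we follow here.

In that work the second term of eq. (3) has the opposite sign. As a result, $C-2X^2D_{,X}$ appears in place of $C+2X^2D_{,X}$. In terms of $s=2DX/C$, the class I points of [13] lie at $s=1/\lambda_3$, which is exactly the zero of this spurious factor.

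The disagreement can be checked without our global analysis. At a scaling point with $s<1$, eq. (4) gives $\rho_c\propto a^{-3}e^{\beta\phi}$. Constancy of $\rho_c/V$ then requires $(\lambda+\beta)v=3$, as for a purely conformal coupling. For $s>1$ the barred metric is not Lorentzian. For generic parameters with $\lambda_3>0$, the points of both classes have $s\ne1$ and violate this relation.

For example, at $\lambda_1=0$ the class II points have $s=1/(1+2\lambda_3)$. The dark matter must then dilute as $a^{-3}$, so it cannot keep a fixed share of an accelerating universe. The true disformal scaling state is the third row of table 1, which has $s\to1$. The sign has no effect when $\lambda_3=0$.

### 4.5 Accelerated scaling without the metric singularity

Choose any $w\in(-1,0)$ and $\Omega\in(0,1)$. Set $C=1$, $\gamma=\lambda/2$ and

$$\lambda=\frac{\sqrt3\,(1+w\Omega)}{\sqrt{(1+w)\Omega}},\qquad U=\frac{1-w}{2(1+w)}.\tag{29}$$

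The value $v=\sqrt{3(1+w)\Omega}$ satisfies $W(v)=U$ and $v<\min(\lambda,3/\lambda)$, so it is $v_*$. For any profile, every solution therefore has $(w_d,\Omega_d,\Omega_c)\to(w,\Omega,1-\Omega)$. We take $w\Omega<-1/3$, so that this state accelerates.

Although the limit is independent of the profile, the dark matter metric $d\bar s^2=-f^2dt^2+a^2d\mathbf x^2$ is not. For the power laws (6), eq. (7) gives $f\simeq km/\rho_c\to0$. The barred Hubble rate $\bar H=H/f$ then satisfies

$$\ln\bar H=\left[3-\tfrac32\lambda v_*+o(1)\right]N.$$

Since $\lambda v_*<2$, it diverges within the finite proper time $\int dN/\bar H$. No choice of $\lambda_3$ in our range removes this phantom behaviour, which is of the kind discussed in [9].

Consider instead

$$f=1-b+b\sqrt{1-\frac{2X}{\sigma^2}},\qquad D=\frac{1-f^2}{2X},\qquad0<b<1.\tag{30}$$

This profile satisfies our assumptions, and $D$ is analytic at $X=0$. Now $1-b\le f\le1$ at all times. The barred metric is uniformly nondegenerate, the future barred proper time is infinite, and $\bar H\to0$. For small $b$ the two metrics are uniformly close, and yet the attractor is unchanged. The Jacobian eigenvalue $C+2X^2D_{,X}=f(f-uf_{,u})$ is at least $1-b$. It is finite at every finite time, but grows without bound in the future.

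The early history of the models (29) is also standard. Since $\dot\phi^2<V/U$, we always have $w_d<w<0$, and so

$$\left[a^3(\rho_c+\rho_d)\right]'=-3a^3w_d\rho_d>0.\tag{31}$$

Hence $\rho_c+\rho_d=O(a^{-3})$ as $a\to0$, and every solution with $\rho_r>0$ starts in radiation domination. There $v=O(a^{1/2})$, so $\phi$ has a finite initial value and $\rho_d$ is bounded. It follows that $a^3\rho_c$ tends to a constant, which is positive because $\rho_c\ge m$.

The matter era can be arbitrarily long. Fix a small $\delta>0$ and take data with $\Omega_r<\delta$. By eq. (31), $\Omega_r$ decreases afterwards. We also have $\Omega_d\le[1+1/(2U)]\Omega_V$, and $(\ln\Omega_V)'\le6+\sqrt6\lambda$. If $\Omega_V$ is initially small enough, then $\Omega_c+\Omega_b>1-2\delta$ for any prescribed number of e-folds. These data form an open set. The difficulty found for conformal couplings in [5] is thus absent, although the onset of acceleration is still set by the initial value of $V$.

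### 4.6 Asymptotically exponential functions

The limits in the main result do not require exact exponentials. Let $V$, $C$ and $\sigma$ be smooth positive functions, with slopes

$$\lambda(\phi)=-\frac{V_{,\phi}}V,\qquad\beta(\phi)=\frac{C_{,\phi}}{2C},\qquad\gamma(\phi)=-\frac{\sigma_{,\phi}}\sigma.$$

Assume that the slopes are bounded and converge as $\phi\to\infty$, and that $\inf\lambda(\phi)>0$. Assume also that $C$ and $V/\sigma^2$ have limits in $[0,\infty]$, the latter being $U\neq1/2$. Then table 1 and eq. (17) hold with the limiting slopes.

Indeed, eqs. (10)–(14) contain no derivatives of the slopes and remain exact. In section 4.1, the assumption $H_\infty>0$ now makes $\Pi$ bounded with $\liminf\Pi>0$, which gives the same contradiction. The arguments for the limits in section 4.2 and the bounds in section 4.3.1 change only by terms that tend to zero.

If $0<U<\infty$, then $2\gamma-\lambda\to0$, because this is the derivative of $\ln(V/\sigma^2)$ and both have finite limits. The limiting system is therefore again eq. (21). Apart from the rates (19) and (20), exact exponentials were used only in the borderline case $U=1/2$.

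## 5 Conclusions

We have found the final state of every expanding flat FLRW solution with baryons and disformally coupled dark matter, for arbitrary exponential slopes and a general concave kinetic profile. The final value of $d\phi/d\ln a$ is the one selected by the conformal coupling, unless this would violate the speed limit. In that case the field saturates the limit. The universe then scales if $V/\sigma^2$ is constant, and undergoes intermediate inflation with $\Omega_c\propto1/\ln a$ if $V/\sigma^2$ grows exponentially. Eq. (18) is the exact condition for acceleration.

For the model of Karwan and Sapa, this replaces the numerical study of local stability by a complete analytic classification. The dependence on initial conditions reported there does not occur. The kinetic dependence does matter for the geometry seen by dark matter. With the coupling (30), any accelerated scaling state with $w_d>-1$ can be the global attractor and can follow a long matter era, with no conformal coupling and no degeneration of the barred metric.

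Our results concern the homogeneous background with $D\ge0$. We have not studied inhomogeneous perturbations, or the validity of the effective theory close to the speed limit. Both are needed before these models can be compared with observations.
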